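\documentclass{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}

\def\M{\mathcal{M}}
\def\oM{\overline{\mathcal{M}}}
\def\oH{\overline{\mathcal{H}}}
\def\cC{\mathcal{C}}
\def\cJ{\mathcal{J}}
\DeclareMathOperator*{\Res}{Res}

\title{Faber's socle intersection numbers via the theta divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive Faber's formula for the $\lambda_g\lambda_{g-1}$-integrals from the vanishing of the $(g+1)$-st power of the theta divisor on the universal Jacobian. The main step evaluates one integral over the powers of the universal curve as a coefficient of a product of hyperbolic sines. The overall constant is computed on the hyperelliptic locus. Neither virtual classes nor the Witten--Kontsevich theorem are used.
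\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $g,n\geq 1$, and let $d_1,\dots,d_n$ be nonnegative integers with sum $g-2+n$, at most one of them zero. The formula conjectured by Faber~\cite{Faber} for the socle of the tautological ring of $\M_g$ reads
\begin{equation}\label{eq:socle}
\langle\tau_{d_1}\cdots\tau_{d_n}\rangle:=\int_{\oM_{g,n}}\lambda_g\lambda_{g-1}\prod_{i=1}^n\psi_i^{d_i}
=\frac{|B_{2g}|}{2^{2g-1}(2g)!}\cdot\frac{(2g-3+n)!}{\prod_{i=1}^n(2d_i-1)!!},
\end{equation}
where $B_{2g}=(-1)^{g-1}|B_{2g}|$ is the Bernoulli number and $(-1)!!=1$. The restriction on the zeros is omitted in~\cite{BSS}, but it is necessary: for $g=1$ and $d=(2,0,0)$ the two sides are $1/24$ and $1/36$. We show that \eqref{eq:socle} holds exactly in the stated range. The string equation then gives all the remaining integrals.

The earlier proofs rest on the following inputs:
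\begin{itemize}
\item The Virasoro constraints in the Gromov--Witten theory of $\mathbb{P}^2$, \cite{GP,Givental}.
\item The Witten--Kontsevich theorem, through identities for the $n$-point functions, \cite{LX}.
\item A recursion for $\psi$-classes on double ramification cycles, solved by counting lattice paths, \cite{BS}.
\item The Faber--Zagier relations, \cite{Pixton}, or the half-spin relations, \cite{GKLS,GFZ}.
\item The holomorphic anomaly equation for the elliptic curve, together with integrals over double ramification cycles, \cite{BSS}.
\end{itemize}
In this note all ratios of the integrals~\eqref{eq:socle} in a given genus come from one classical relation, $\theta^{g+1}=0$, by a computation with divisors on powers of a smooth curve. The remaining constant is often quoted from~\cite{Faber}, where it is obtained from the Witten--Kontsevich theorem. We compute it directly in Section~\ref{sec:hyp}, which a reader content with the quotation may skip.

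\subsection{Related work}
The closest proof is that of Buryak and Shadrin~\cite{BS}. Our congruence~\eqref{eq:join} takes the place of their recursion; it involves no $\psi$-insertions and is solved by the addition formula for $\sinh$. Pushing $\theta^{g+1}=0$ forward to $\M_g$, and indexing the terms by graphs, goes back to Morita~\cite{Morita} and Randal-Williams~\cite{RW}; see also~\cite{CGJZ}. Sums over set partitions similar to~\eqref{eq:relation} occur in~\cite{GKLS}, and the residue computation in Section~\ref{sec:proof} is a simple version of one by Garcia-Failde and Zagier~\cite{GFZ}. The comparison with the hyperelliptic locus through torsion points follows~\cite{GJV,BS}. The two integrals that appear in Section~\ref{sec:hyp} are known, see~\cite{FP} and~\cite[Section~3.3]{JPPZ}, but we do not use those evaluations.

\subsection{Standard facts}
We work over $\mathbb{C}$, in Chow rings with rational coefficients, and assume $g\geq2$ until Section~\ref{sec:proof}. For a set of indices $I$ we write $d_I=\sum_{i\in I}d_i$, and similarly for other letters. Apart from the string equation, we use the following.
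\begin{itemize}
\item The class $\lambda_g\lambda_{g-1}$ vanishes on the boundary of $\oM_g$ \cite{Faber}. So $\epsilon(\alpha)=\int_{\oM_g}\bar\alpha\,\lambda_g\lambda_{g-1}$, where $\bar\alpha$ is any extension of $\alpha$, is a well-defined linear function on $\mathrm{CH}^{g-2}(\M_g)$.

\item Let $\Theta$ be the symmetric theta divisor on the universal Jacobian $\cJ\to\M_g$, trivialized along the zero section $[0]$. Then (\cite{DM}, see \cite[Section~1]{GZ})
\begin{equation}\label{eq:theta}
\Theta^g/g!=[0],\qquad\text{and hence}\qquad\Theta^{g+1}=0.
\end{equation}
A line bundle $L$ of relative degree $0$ on a family of smooth curves $p\colon X\to S$ defines a map $S\to\cJ$, which pulls $\Theta$ back to $-\frac12p_*(c_1(L)^2)$; see e.g.~\cite[Proposition~2.4]{Dudin}.

\item For $m_1,\dots,m_l\geq0$ with sum $g-2$, the usual conversion of $\kappa$-classes to $\psi$-classes~\cite{AC} gives
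\begin{equation}\label{eq:kappa}
\epsilon(\kappa_{m_1}\cdots\kappa_{m_l})=\sum_P(-1)^{l-|P|}\Big\langle\prod_{I\in P}\tau_{m_I+1}\Big\rangle.
\end{equation}
Here $\kappa_0=2g-2$, and $P$ runs over the partitions of $\{1,\dots,l\}$ into nonempty blocks.

\item Put $m=2g-1$. Then $\lambda_g\lambda_{g-1}=(-1)^{g-1}m!\,\mathrm{ch}_m(\mathbb{E})$ \cite{Faber}, so Mumford's formula~\cite{Mumford} on $\oM_{g,N}$ reads
\begin{equation}\label{eq:mumford}
\lambda_g\lambda_{g-1}=\frac{|B_{2g}|}{2g}\Big(\kappa_m-\sum_{i=1}^N\psi_i^m+\iota_*\sum_{r+s=m-1}(-\psi')^r(\psi'')^s\Big).
\end{equation}
Here $\kappa_m$ is the push-forward of $c_1(\omega_{\log})^{m+1}$, the map $\iota$ is the projection from the locus of nodes of the universal curve, and $\psi',\psi''$ are the cotangent classes of the two branches. This is needed only in Section~\ref{sec:hyp}.
\end{itemize}

\section{Intersection numbers with the theta divisor}\label{sec:theta}

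Let $\cC^n$ be the $n$-th fibre power of the universal curve over $\M_g$. It carries the relative canonical classes $K_i$ and the diagonals $\Delta_{ij}$. On $\Delta_{ij}$ the classes $K_i$, $K_j$ and $-\Delta_{ij}$ coincide. For a class $\alpha$ on $\cC^n$, let $\int\alpha$ be the value of $\epsilon$ on the push-forward of the part of $\alpha$ of codimension $g-2+n$. Put
\[
A=\sum_{i=1}^na_i,\qquad q=\frac12\sum_{i=1}^na_i^2K_i-\sum_{i<j}a_ia_j\Delta_{ij},\qquad F_n(a_1,\dots,a_n)=\int e^q.
\]
The polynomial $F_n$ is symmetric and homogeneous of degree $2(g-2+n)$. We define the constant $C_g$ by
\begin{equation}\label{eq:Cg}
F_1(a)=C_g\,a^{2g-2},\qquad\text{that is,}\qquad\langle\tau_{g-1}\rangle=2^{g-1}(g-1)!\,C_g=C_g\,\frac{(2g-2)!}{(2g-3)!!}.
\end{equation}

\begin{prop}\label{prop:sinh}
For $n\geq2$ we have
\begin{equation}\label{eq:sinh}
F_n=-(2g-1)!\,C_g\,(-A)^{n-2}S_n,\qquad\text{where}\quad S_n=[z^{2g-2+n}]\prod_{i=1}^n\sinh(a_iz).
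\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: the factor $A^{n-2}$.}
Consider the curve $p\colon\cC^{n+1}\to\cC^n$ with the divisors $D=\sum_ia_i\Delta_{i,n+1}$ and $K=K_{n+1}$. Writing $\xi=\sum_ia_iK_i$, we have
\[
p_*D=A,\qquad p_*K=2g-2,\qquad p_*D^2=-2q,\qquad p_*(DK)=\xi,\qquad p_*K^2=\kappa_1.
\]
If all $a_i$ are multiples of $2g-2$, then $D-\frac{A}{2g-2}K$ is a divisor of relative degree $0$. The corresponding pull-back of $\Theta$ is
\[
\theta=q+A\eta,\qquad\text{where}\quad\eta=\frac{\xi}{2g-2}-\frac{A\kappa_1}{2(2g-2)^2}.
\]
By~\eqref{eq:theta}, $\theta^{g+1}$ vanishes for these $a_i$, and so it vanishes as a polynomial in the $a_i$. Thus only the terms $\theta^j(A\eta)^{g-2+n-j}$ with $j\leq g$ contribute to $F_n=\int e^\theta e^{-A\eta}$. Hence $F_n=(-A)^{n-2}G_n$ for a polynomial $G_n$ with
\[
G_n\equiv\int\frac{\theta^g}{g!}\,\frac{\eta^{n-2}}{(n-2)!}\pmod A.
\]
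Since $\xi\equiv(2g-2)\eta$ modulo $A$, the same expansion gives, for $n\geq3$,
\begin{equation}\label{eq:xi}
\int\xi e^q\equiv(2g-2)(n-2)(-A)^{n-3}G_n\pmod{A^{n-2}}.
\end{equation}

\emph{Step 2: $G_n$ modulo $A$.}
Let $n\geq3$, and let $a^{ij}$ be the list $a$ with the two entries $a_i,a_j$ replaced by their sum. We have $\sum_i\partial_{a_i}q=\xi-\sum_{i<j}(a_i+a_j)\Delta_{ij}$, and $q(a)$ restricts to $q(a^{ij})$ on $\Delta_{ij}\cong\cC^{n-1}$. Therefore
\[
\sum_i\partial_{a_i}F_n=\int\xi e^q-\sum_{i<j}(a_i+a_j)F_{n-1}(a^{ij}).
\]
Modulo $A^{n-2}$ the left-hand side is $-n(n-2)(-A)^{n-3}G_n$. We substitute~\eqref{eq:xi} and divide by $(-A)^{n-3}$:
\begin{equation}\label{eq:join}
(n-2)(2g-2+n)\,G_n\equiv\sum_{i<j}(a_i+a_j)\,G_{n-1}(a^{ij})\pmod A.
\end{equation}
The polynomials $S_n$ satisfy the same congruence. Indeed, replacing $a$ by $a^{ij}$ multiplies $\Pi=\prod_i\sinh(a_iz)$ by $\coth(a_iz)+\coth(a_jz)$, and
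\[
\Pi\sum_{i<j}(a_i+a_j)\big(\coth(a_iz)+\coth(a_jz)\big)=\Pi\sum_i\big((n-2)a_i+A\big)\coth(a_iz)\equiv(n-2)\,\partial_z\Pi\pmod A;
\]
now take the coefficient of $z^{2g-3+n}$. Both $G_2(a,-a)$ and $S_2(a,-a)=-2^{2g-1}a^{2g}/(2g)!$ are constant multiples of $a^{2g}$, so $G_2\equiv cS_2$ modulo $A$ for some $c\in\mathbb{Q}$. By~\eqref{eq:join} and induction, $A$ divides $E_n:=G_n-cS_n$ for all $n\geq2$.

\emph{Step 3: adding a point of small weight.}
On $\cC^{n+1}$ we have $q(a,b)=q(a)-bD+\frac12b^2K$, and
\[
p_*e^{-bD+b^2K/2}=-bA+b^2(g-1-q)+O(b^3).
\]
Here $A$ and $q$ still refer to the first $n$ points. As $\int qe^q=(g-2+n)F_n$, we get for all $n\geq1$
\begin{equation}\label{eq:add}
F_{n+1}(a,b)=-b\,\big(A+(n-1)b\big)F_n(a)+O(b^3).
\end{equation}
For $n\geq2$ the right-hand side equals $b\,(-A-b)^{n-1}G_n(a)+O(b^3)$, so $G_{n+1}(a,b)=bG_n(a)+O(b^3)$. The same holds for $S_n$, because $\sinh(bz)=bz+O(b^3)$, and therefore for $E_n$.

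Suppose that, for some $r\geq1$, each $E_n$ is the $r$-th power of the sum of its variables times a polynomial $U_n$. Then
\[
U_{n+1}(a,b)=\frac{bA^r}{(A+b)^r}\,U_n(a)+O(b^3)=b\,U_n(a)-rb^2\,\frac{U_n(a)}{A}+O(b^3).
\]
The coefficient of $b^2$ is a polynomial, so $A$ divides every $U_n$, and the supposition holds for $r+1$. By Step~2 it holds for $r=1$, hence for all $r$. Thus $E_n=0$.

Finally, the coefficient of $b$ in~\eqref{eq:add} for $n=1$ gives $c/(2g-1)!=-C_g$.
\end{proof}

\section{A relation in the socle}\label{sec:relation}

\begin{prop}\label{prop:relation}
Let $n\geq2$ and $d_1,\dots,d_n\geq1$ with sum $g-2+n$. Put $k_I=d_I-|I|+1$. Then
\begin{equation}\label{eq:relation}
\sum_P(-1)^{|P|}\Big\langle\prod_{I\in P}\tau_{k_I}\Big\rangle\prod_{I\in P}(2d_I-1)!!=0,
\end{equation}
where $P$ runs over the partitions of $\{1,\dots,n\}$ into nonempty blocks.
\end{prop}

\begin{proof}
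The polynomial $S_n$ is odd in each of its $n$ variables, and a monomial of $A^{n-2}$ involves at most $n-2$ of them. So by~\eqref{eq:sinh} the monomial $\prod_ia_i^{2d_i}$ does not occur in $F_n$. We compute its coefficient directly.

Attach $2d_i$ labeled half-edges to a vertex $i$, for $i=1,\dots,n$. Since $q$ is a quadratic form, $\prod_i\partial_{a_i}^{2d_i}e^q\big|_{a=0}$ is a sum over the perfect matchings of these half-edges. In the resulting graph a loop at $i$ contributes the factor $K_i$, and an edge between $i\neq j$ contributes $-\Delta_{ij}$. A connected component with vertex set $J$ has $d_J$ edges. A spanning tree gives $(-1)^{|J|-1}$ times the locus where the points of $J$ coincide, and each of the other $d_J-|J|+1$ edges restricts to the canonical class there. So a matching whose components form the partition $Q$ contributes to the integral
\[
(-1)^{n-|Q|}\,\epsilon\Big(\prod_{J\in Q}\kappa_{d_J-|J|}\Big)=\sum_{P\geq Q}(-1)^{n-|P|}\Big\langle\prod_{I\in P}\tau_{k_I}\Big\rangle,
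\]
by~\eqref{eq:kappa}, where $P\geq Q$ means that $Q$ refines $P$. A given $P$ arises from the matchings with no edge between different blocks of $P$, and there are $\prod_{I\in P}(2d_I-1)!!$ of these.
\end{proof}

\section{Intersection numbers with the hyperelliptic locus}\label{sec:hyp}

\begin{prop}\label{prop:constant}
We have $C_g=|B_{2g}|/\big(2^{2g-1}(2g)!\big)$.
\end{prop}

\begin{proof}
Define $u\colon\cC^2\to\cJ$ by $u(x,y)=\mathcal{O}(x-y)$, and let $Z$ be the scheme-theoretic preimage of the nonzero $2$-torsion points. A family in $Z$ has disjoint sections $x,y$ and, locally on the base, a function $t$ with divisor $2x-2y$. Equivalently, it is locally of the form $w^2=t\,h(t)$, with $x,y$ over $t=0,\infty$, where $h$ has degree $2g$ and simple nonzero roots. The coefficients of $h$ lift to any thickening of the base, so $Z$ is smooth. It parametrizes hyperelliptic curves with two distinct Weierstrass points, and so it has the expected codimension $g$. Hence $[Z]=(2u)^*[0]-u^*[0]$, and \eqref{eq:theta} and~\eqref{eq:sinh} give
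\[
\int[Z]=F_2(2,-2)-F_2(1,-1)=(2^{2g}-1)\,\frac{2^{2g-1}C_g}{2g}.
\]
Let $N=2g+2$, and let $\oH$ be the space of admissible double covers of rational curves with $N$ ordered branch points. Its open part of smooth covers maps to $Z$ with degree $(2g)!$. So it remains to show that
\begin{equation}\label{eq:hyp}
\int_{\oH}\lambda_g\lambda_{g-1}=(2^{2g}-1)\,\frac{|B_{2g}|}{2g}.
\end{equation}

We mark the ramification points and pull~\eqref{eq:mumford} back to $\oH$. The map $\oH\to\oM_{0,N}$ has degree $\frac12$, and $\dim\oM_{0,N}=2g-1=m$. Each term in the bracket in~\eqref{eq:mumford} becomes a multiple of the same term for the target curve, which we integrate over $\oM_{0,N}$:
\begin{itemize}
\item The bundle $\omega_{\log}$ of the cover is pulled back from the target, so $\kappa_m$ is doubled. As $\int_{\oM_{0,N}}\kappa_m=1$, it contributes $2$.
\item Each $\psi_i$ is halved. As $\int_{\oM_{0,N}}\psi_i^m=1$, the term $-\psi_i^m$ contributes $-2^{-m}$.
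\item On the boundary divisor given by a splitting $I\sqcup J=\{1,\dots,N\}$, $|I|,|J|\geq2$, only the summand with $r=|I|-2$ survives, and its integral is $(-1)^{|I|}$. If $|I|$ is even, two nodes lie over the node of the target and the cover is \'etale there, so the contribution is $2$. If $|I|$ is odd, there is one node, where the cover squares both branch coordinates. Then $\psi'$, $\psi''$ and the divisor of the smoothing parameter are all halved, so the contribution is $-2^{-m}$.
\end{itemize}
Assign the first two items to the splittings with $I=\emptyset$ and $I=\{i\}$. Then each of the $2^{2g}$ unordered splittings into even parts contributes $2$, and each of the $2^{2g}$ splittings into odd parts contributes $-2^{1-2g}$. The integral of the bracket over $\oH$ is thus $\frac12\cdot2^{2g}(2-2^{1-2g})=2^{2g}-1$, which proves~\eqref{eq:hyp}.
\end{proof}

\section{Proof of the socle formula}\label{sec:proof}

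Propositions~\ref{prop:relation} and~\ref{prop:constant} now give Faber's formula.

\begin{cor}
Let $g,n\geq1$ and $d_1,\dots,d_n\geq0$ with sum $g-2+n$. Equation~\eqref{eq:socle} holds if at most one $d_i$ is zero. Otherwise its left-hand side is strictly larger than its right-hand side.
\end{cor}

\begin{proof}
Suppose first that all $d_i\geq1$, so that $g\geq2$. The case $n=1$ is~\eqref{eq:Cg} together with Proposition~\ref{prop:constant}. For $n\geq2$, relation~\eqref{eq:relation} expresses $\langle\tau_{d_1}\cdots\tau_{d_n}\rangle$ through integrals with fewer points and positive indices. So it suffices to check that the right-hand side of~\eqref{eq:socle} satisfies~\eqref{eq:relation}, that is,
\begin{equation}\label{eq:identity}
\sum_P(-1)^{|P|}\,\frac{(2g-3+|P|)!}{(2g-3)!}\prod_{I\in P}\frac{(2d_I-1)!!}{(2k_I-1)!!}=0.
\end{equation}
Over the ring $\mathbb{Q}[v_1,\dots,v_n]/(v_1^2,\dots,v_n^2)$ consider the odd change of variable
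\[
z=y\,\Big(1-2\sum_iv_iy^{2d_i-2}\Big)^{1/2}.
\]
By Lagrange inversion, $[z^{2k-1}]\,y=\frac1{2k-1}[y^{2k-2}]\,(y/z)^{2k-1}$. The coefficient of $\prod_{i\in I}v_i$ in $(y/z)^{2k-1}$ is $(2k-1)(2k+1)\cdots(2k+2|I|-3)\,y^{2k_I-2}$. Hence
\[
y=z\,\Big(1+\sum_{I\neq\emptyset}\frac{(2d_I-1)!!}{(2k_I-1)!!}\,z^{2k_I-2}\prod_{i\in I}v_i\Big).
\]
We have $\sum_{I\in P}(2k_I-2)=2g-4$ for every $P$. So, by the binomial series, the left-hand side of~\eqref{eq:identity} is the coefficient of $v_1\cdots v_n$ in
\[
\Res_{z=0}\frac{z\,dz}{y^{2g-2}}=\Res_{y=0}\frac{\big(y-2\sum_id_iv_iy^{2d_i-1}\big)\,dy}{y^{2g-2}}.
\]
The last expression has degree at most one in the $v_i$, and $n\geq2$. This proves~\eqref{eq:identity}.

Now suppose that exactly $r\geq1$ of the $d_i$ vanish, and use induction on $n$. If $n=1$, then $g=1$ and~\eqref{eq:socle} says that $\int_{\oM_{1,1}}\lambda_1=1/24$. If $n\geq2$, the string equation writes the integral as a sum over the indices $j$ with $d_j\geq1$, where in the $j$-th term one $\tau_0$ is removed and $d_j$ is lowered by one. This operation multiplies the right-hand side of~\eqref{eq:socle} by $(2d_j-1)/(2g-3+n)$, and
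\[
\sum_{j\colon d_j\geq1}\frac{2d_j-1}{2g-3+n}=1+\frac{r-1}{2g-3+n}.
\]
For $r=1$ each term has at most one zero index, and the induction hypothesis gives~\eqref{eq:socle}. For $r\geq2$ it gives the strict inequality.
\end{proof}

\end{document}
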